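\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\En}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\dm}{\mathsf{d}}
\newcommand{\dom}{\mathrm{Dom}}

\title[Shift defective functions and the BMS conjecture]{A short proof of the regularity of shift defective functions, and of the Braverman--Milatovic--Shubin conjecture on Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\"uneysu, Pigola, Stollmann and Veronelli showed that on a locally smoothing Dirichlet space, $(f-c)_+^{q/2}$ has locally finite energy whenever $f$ is locally $\lambda$--shift defective, $c\geq0$ and $q>1$. From this they deduced the conjecture of Braverman, Milatovic and Shubin for such spaces. We derive both results from a truncation and one Caccioppoli inequality, with no stochastic process, Kato--Brezis theorem or Liouville theorem. For $\lambda>0$ the argument needs no smoothing assumption. In particular, every intrinsically complete strongly local Dirichlet space is $L^q$-positivity preserving for all $q\in(1,\infty)$.
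\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $X$ is called \emph{$L^q$-positivity preserving} \cite{gu}, if
\begin{equation}\label{pp}
f\in L^q(X),\quad \Delta f\leq f\ \text{ as distributions}\quad\Longrightarrow\quad f\geq0.
\end{equation}
Braverman, Milatovic and Shubin (BMS) conjectured in \cite{bms} that completeness implies \eqref{pp} for $q=2$. The obstacle is that $f$ is too rough to be used in a test function. Two solutions are available.
\begin{itemize}
\item Pigola and Veronelli \cite{pv} (see also \cite{pvv}) proved \eqref{pp} on complete manifolds for all $q\in(1,\infty)$. They combine a monotone smooth approximation theorem, a Brezis--Kato inequality, a regularity theorem for nonnegative subharmonic distributions, and a Liouville theorem. The recent account \cite{blv} rests on the same tools.
\item G\"uneysu, Pigola, Stollmann and Veronelli \cite{gpsv} passed to strongly local Dirichlet spaces, where they replaced the inequality $\Delta f\geq\lambda f$ by a semigroup condition, \emph{local $\lambda$--shift defectivity}. Their main regularity theorem \cite[Theorem 5.4]{gpsv} says that, if the space is \emph{locally smoothing} and $f$ satisfies this condition, then $(f-c)_+^{q/2}$ lies in the local form domain for all $c\geq0$, $q>1$, and is weakly subharmonic for $q\geq2$. If the space is also irreducible and intrinsically complete, the BMS conjecture follows \cite[Theorem 7.5]{gpsv}.
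\end{itemize}

To our knowledge, \cite{gpsv} contains the only proof in this generality. It first shows that $f_+$ is again locally $\lambda$--shift defective. This Kato--Brezis theorem is obtained from the probabilistic description of subharmonicity by Chen and Kuwae \cite{ck}, from Ouhabaz's invariance criterion \cite{ouhabaz}, and from Feller and spectral gap properties of the local semigroups. Then $f_+$ is approximated in turn and a Caccioppoli inequality is proved. Finally, Sturm's $L^q$-Liouville theorem \cite{sturm} is invoked.\vspace{1mm}

The purpose of this paper is to show that of these steps, one approximation and the Caccioppoli inequality suffice. We rely on two observations.
\begin{itemize}
\item Locally, $f$ can be truncated from below without changing $f_+$ or losing the semigroup inequality. The result is bounded, and the $L^2$-semigroup approximates it by uniformly bounded weak subsolutions $f_k$.
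\item One never needs to know that $f_+$ is shift defective. The function $r\mapsto re^{-1/(kr)}$, extended by zero to $r\leq0$, is a convex approximation of $r_+$ all of whose positive powers are smooth. Composing it with $f_k$, we take the positive part, the power $q/2$ and the limit $f_k\to f$ in a single step.
\end{itemize}
The resulting inequality \eqref{cacc} has two terms on its left-hand side. One gives the regularity theorem (Theorem \ref{main}), and the other gives the BMS conjecture (Theorem \ref{bmsthm}).

Both statements come out stronger than in \cite{gpsv}. The regularity theorem holds on every strongly local Dirichlet space if $\lambda>0$, and needs only local ultracontractivity if $\lambda=0$. The BMS conjecture needs neither local smoothing nor irreducibility. We use no result of \cite{gpsv}. The Kato--Brezis theorem and the maximum principle of that paper are of independent interest and are not reproved here.\vspace{1mm}

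The individual devices are not new. Regularizing $f$ by the local semigroup is the idea of \cite[Lemma 4.7]{gpsv}. Truncation of excessive functions is classical, and also occurs in \cite{gpsv}. Composing approximants with a convex function is the standard route to Kato's inequality \cite{kato}, followed in \cite[Proposition 4.1]{pv}. The Caccioppoli estimate is that of Yau \cite{yau} and Sturm \cite{sturm}, and it is combined with weak compactness as in \cite{pv,gpsv}. Our contribution is the arrangement, which makes the intermediate theorems unnecessary.\vspace{1mm}

Section \ref{sec2} lists the textbook facts that we use. Section \ref{sec3} contains the approximation, Section \ref{sec4} the regularity theorem, and Section \ref{sec5} the BMS conjecture. The appendix gives a direct proof that distributional subsolutions on a manifold are locally shift defective, so that \eqref{pp} is also recovered without the monotone smooth approximation theorem.

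\section{Strongly local Dirichlet spaces}\label{sec2}

Throughout, $(X,\m,\En,\F(X))$ is a \emph{strongly local Dirichlet space}. That is, $X$ is locally compact, separable and metrizable, $\m$ is a Radon measure with full support, and $\En$ is a regular, symmetric, strongly local Dirichlet form in the real space $L^2(X,\m)$, with domain $\F(X)$. We put $\En_\lambda(u,v):=\En(u,v)+\lambda\int uv\,\Id\m$ and $\En(u):=\En(u,u)$. The notation $V\Subset U$ means that $V$ is open with compact closure in $U$. All facts in this section are standard, see \cite[Sections 1.3, 1.4, 3.2, 4.4]{fot}.

For open $U\subset X$, let $\F(U)$ be the closure of $\F(X)\cap C_c(U)$ in the Hilbert space $(\F(X),\En_1)$. Let $H^U$ be the operator in $L^2(U,\m)$ associated with $(\En,\F(U))$. The semigroup $P^U_t=e^{-tH^U}$ is positivity preserving and acts consistently by contractions on every $L^p(U,\m)$, $1\leq p\leq\infty$. It is strongly continuous on $L^2(U,\m)$ and, for $t>0$, maps this space into $\dom(H^U)$.

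We write $\F_c(U)$ for the elements of $\F(U)$ with compact support in $U$, and $\F_\loc(U)$ for the functions that agree on each $V\Subset U$ with an element of $\F(U)$. By regularity, for each $V\Subset X$ some $\phi\in\F(X)\cap C_c(X)$ equals $1$ on $V$. The bounded elements of $\F_\loc(U)$ form an algebra which is stable under composition with $C^1$-functions, and the bounded elements of $\F_c(U)$ form an ideal in it.

The \emph{energy measure} $\Gamma(u,v)$ of $u,v\in\F_\loc(U)$ is symmetric, bilinear and local, with $\Gamma(u):=\Gamma(u,u)\geq0$ and
$$
\En(u,\psi)=\int\Id\Gamma(u,\psi)\quad\text{for }u\in\F_\loc(U),\ \psi\in\F_c(U).
$$
We always take quasi-continuous representatives. For these, a bound that holds $\m$-a.e.\ also holds a.e.\ with respect to every energy measure. For bounded $u,v,w\in\F_\loc(U)$ and $\Phi\in C^1(\IR)$ one has the Leibniz and chain rules
$$
\Id\Gamma(uv,w)=u\,\Id\Gamma(v,w)+v\,\Id\Gamma(u,w),\qquad \Id\Gamma(\Phi(u),w)=\Phi'(u)\,\Id\Gamma(u,w).
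$$
For Borel functions $a,b$ one has the Cauchy--Schwarz inequality
\begin{equation}\label{cs}
2\Big|\int ab\,\Id\Gamma(u,v)\Big|\leq\int a^2\,\Id\Gamma(u)+\int b^2\,\Id\Gamma(v),
\end{equation}
whenever the right-hand side is finite.

Let $\lambda\geq0$. A function $u\in\F_\loc(U)$ is \emph{weakly $\lambda$--subharmonic} on $U$, if $\En_\lambda(u,\psi)\leq0$ for all $0\leq\psi\in\F_c(U)$. It suffices to test with bounded $\psi$, since $\psi\wedge n\to\psi$ in $\F(U)$. If both $u$ and $-u$ have this property, $u$ is \emph{weakly $\lambda$--harmonic}. For $\lambda=0$ the prefix is dropped. A nonnegative weakly $\lambda$--subharmonic function is clearly weakly subharmonic.

\section{Approximation of shift defective functions}\label{sec3}

The following notion is due to \cite{gpsv}.

\begin{definition}\label{defect}
Let $\lambda\geq0$. A function $f\in L^1_\loc(X,\m)$ is \emph{locally $\lambda$--shift defective}, if each $U\Subset X$ carries a weakly $\lambda$--harmonic function $g\in C_b(U)$ with
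$$
e^{-\lambda t}P^U_t(f|_U-g)\geq f|_U-g\quad\text{for all }t>0.
$$
It is \emph{locally $\lambda$--shift excessive}, if $-f$ is locally $\lambda$--shift defective.
\end{definition}

We call the space \emph{locally ultracontractive}, if $P_t^U$ maps $L^1(U,\m)$ into $L^\infty(U,\m)$ for all $U\Subset X$ and $t>0$. This is the first of the two conditions that define a locally smoothing space in \cite[Definition 3.4]{gpsv}. The second, which concerns the doubly Feller property and irreducibility, will not be needed.

\begin{lemma}[Approximation]\label{approx}
Let $f$ be locally $\lambda$--shift defective. If $\lambda=0$, assume that the space is locally ultracontractive. Then on each $U\Subset X$ there is a uniformly bounded sequence $(f_k)$ of weakly $\lambda$--subharmonic functions with $(f_k)_+\to f_+$ in $L^2(U,\m)$.
\end{lemma}

\begin{proof}
Take $g$ from Definition \ref{defect}, and put $S_t:=e^{-\lambda t}P^U_t$ and $h:=f|_U-g\in L^1(U,\m)$, so that $h\leq S_th$. Then $h$ is bounded above. Indeed, if $\lambda>0$, then $\|h_+\|_1\leq\|S_th\|_1\leq e^{-\lambda t}\|h\|_1\to0$ as $t\to\infty$. If $\lambda=0$, then $h\leq S_1h\in L^\infty(U,\m)$.

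Let $n:=\|g\|_\infty$ and $v:=h\vee(-n)$. This function is bounded, hence in $L^2(U,\m)$. From $S_tv\geq S_th\geq h$ and $S_tv\geq S_t(-n)\geq-n$ we get $S_tv\geq v$. Therefore $v_k:=S_{1/k}v\in\dom(H^U)$ satisfies
$$
(H^U+\lambda)v_k=\lim_{t\to0+}t^{-1}S_{1/k}(v-S_tv)\leq0.
$$
So $f_k:=g+v_k$ is weakly $\lambda$--subharmonic on $U$, and $|f_k|\leq n+\|v\|_\infty$. Finally, $f_k\to g+v=f\vee(g-n)$ in $L^2(U,\m)$. As $g-n\leq0$, this limit has positive part $f_+$.
\end{proof}

\section{Regularity of shift defective functions}\label{sec4}

We first record the effect of a convex function on a bounded subsolution.

\begin{lemma}[Convexity]\label{convex}
Let $u$ be bounded and weakly $\lambda$--subharmonic on $U$, and let $\Phi\in C^2(\IR)$ be convex with $\Phi=0$ on $(-\infty,0]$. Then for all bounded $0\leq\psi\in\F_c(U)$,
$$
\En_\lambda(\Phi(u),\psi)+\int\psi\,\Phi''(u)\,\Id\Gamma(u)\leq0.
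$$
In particular, $\Phi(u)$ is weakly $\lambda$--subharmonic on $U$.
\end{lemma}

\begin{proof}
By convexity, $\Phi'\geq0$ and $s\Phi'(s)\geq\Phi(s)$ for all $s$. Testing with $0\leq\psi\Phi'(u)\in\F_c(U)$, the Leibniz and chain rules give
$$
0\geq\int\Id\Gamma(\Phi(u),\psi)+\int\psi\,\Phi''(u)\,\Id\Gamma(u)+\lambda\int\psi\,u\,\Phi'(u)\,\Id\m,
$$
and the last term is at least $\lambda\int\psi\,\Phi(u)\,\Id\m$.
\end{proof}

The next result contains \cite[Theorem 5.4]{gpsv}.

\begin{theorem}[Regularity theorem]\label{main}
Let $\lambda\geq0$ and let $f\in L^1_\loc(X,\m)$ be locally $\lambda$--shift defective. If $\lambda=0$, assume that the space is locally ultracontractive. Then for all $c\geq0$ and $q>1$,
$$
w:=(f-c)_+^{q/2}\in\F_\loc(X)\cap L^\infty_\loc(X,\m).
$$
If $q\geq2$, then $w$ is weakly $\lambda$--subharmonic, and hence weakly subharmonic.
\end{theorem}

\begin{proof}
Define $\beta_k:=0$ on $(-\infty,c]$ and $\beta_k(c+r):=re^{-1/(kr)}$ for $r>0$. Then
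$$
0\leq(s-c)_+-\beta_k(s)\leq1/k,\qquad \beta_k''(c+r)=k^{-2}r^{-3}e^{-1/(kr)}\geq0.
$$
Every power $\beta_k^p$, $p>0$, is smooth on $\IR$, because $r^pe^{-p/(kr)}$ is flat at $r=0$. On $(c,\infty)$ we have $(\beta_k^p)''\geq p(p-1)\beta_k^{p-2}(\beta_k')^2$. Hence $\eta_k:=\beta_k^{q/2}$ is convex if $q\geq2$, and for every $q>1$,
\begin{equation}\label{eta}
(\eta_k^2)''\geq4\kappa\,(\eta_k')^2\quad\text{on }\IR,\qquad\text{where }\kappa:=1-1/q>0.
\end{equation}

Fix $\phi\in\F(X)\cap C_c(X)$ and a set $U\Subset X$ containing its support. Take $(f_k)$ from Lemma \ref{approx} and put $w_k:=\eta_k(f_k)\in\F_\loc(U)$. These functions are bounded by a constant $M$ independent of $k$. Since $c\geq0$, they converge to $w$ in measure on $U$, and hence in $L^2(U,\m)$. In particular, $w\leq M$ on $U$.

Apply Lemma \ref{convex} with $u=f_k$, $\Phi=\eta_k^2$ and $\psi=\phi^2$. By \eqref{eta}, the chain rule and \eqref{cs},
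\begin{align*}
\lambda\int\phi^2w_k^2\,\Id\m+4\kappa\int\phi^2\,\Id\Gamma(w_k)
&\leq-\En(w_k^2,\phi^2)=-4\int\phi\,w_k\,\Id\Gamma(w_k,\phi)\\
&\leq2\kappa\int\phi^2\,\Id\Gamma(w_k)+\frac2\kappa\int w_k^2\,\Id\Gamma(\phi).
\end{align*}
All terms are finite, so we obtain the Caccioppoli inequality
\begin{equation}\label{cacc}
\lambda\int_U\phi^2w_k^2\,\Id\m+2\kappa\int_U\phi^2\,\Id\Gamma(w_k)\leq\frac2\kappa\int_Uw_k^2\,\Id\Gamma(\phi).
\end{equation}
By the Leibniz rule, \eqref{cs} and \eqref{cacc},
$$
\En(\phi w_k)\leq2\int\phi^2\,\Id\Gamma(w_k)+2\int w_k^2\,\Id\Gamma(\phi)\leq2(\kappa^{-2}+1)M^2\En(\phi).
$$
Thus $(\phi w_k)$ is bounded in $\F(X)$ and converges to $\phi w$ in $L^2(X,\m)$. It follows that $\phi w\in\F(X)$ and that $\phi w_k\to\phi w$ weakly in $\F(X)$. Given $V\Subset X$, we may choose $\phi=1$ on $V$, and so $w\in\F_\loc(X)$.

If $q\geq2$, then $w_k$ is weakly $\lambda$--subharmonic on $U$, by Lemma \ref{convex} with $\Phi=\eta_k$. With $V$ and $\phi$ as above and $0\leq\psi\in\F_c(V)$, locality gives
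$$
\En_\lambda(w,\psi)=\En_\lambda(\phi w,\psi)=\lim_k\En_\lambda(\phi w_k,\psi)=\lim_k\En_\lambda(w_k,\psi)\leq0.
$$
Since $V$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
1. For $\lambda=0$ some assumption on the space is necessary. If $\En=0$ on $L^2(-1,1)$, then $P^U_t$ is the identity. So $|x|^{-1/2}$ is locally $0$--shift defective, although it is not in $L^2_\loc$.\vspace{1mm}

2. Of the function $g$ in Definition \ref{defect} we used only that it is bounded and weakly $\lambda$--subharmonic. Theorems \ref{main} and \ref{bmsthm} therefore hold with this more liberal definition, which is useful on spaces with few continuous $\lambda$--harmonic functions.
\end{remark}

\section{The BMS conjecture on intrinsically complete spaces}\label{sec5}

The \emph{intrinsic metric} of the space is
$$
\dm(x,y):=\sup\{\rho(x)-\rho(y):\rho\in\F_\loc(X)\cap C(X),\ \Id\Gamma(\rho)\leq\Id\m\}.
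$$
The space is \emph{intrinsically complete}, if $\dm$ induces the topology of $X$ and is complete. We then have the usual first order cut-off functions: for $o\in X$ and $R>0$,
\begin{equation}\label{cut}
\phi_R:=(1-\dm(o,\cdot)/R)_+\in\F(X)\cap C_c(X),\qquad\Id\Gamma(\phi_R)\leq R^{-2}\,\Id\m.
\end{equation}
Indeed, $\phi_R$ lies in $\F_\loc(X)\cap C(X)$ and obeys this bound by \cite[Lemmas 1 and 1$'$]{sturm}. Its support is compact by the Hopf--Rinow theorem, since $(X,\dm)$ is a length space \cite{stollmann}. If $\dm$ takes the value $\infty$, these facts are applied on the open and closed set $X_o:=\{\dm(o,\cdot)<\infty\}$. By separability, countably many sets $X_o$ cover $X$.

\begin{definition}[\cite{gpsv}]
The space is \emph{$L^q$-positivity preserving}, if all locally $1$--shift excessive functions in $L^q(X,\m)$ are nonnegative.
\end{definition}

The following theorem contains \cite[Theorem 7.5]{gpsv}.

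\begin{theorem}[BMS conjecture]\label{bmsthm}
Every intrinsically complete strongly local Dirichlet space is $L^q$-positivity preserving for all $q\in(1,\infty)$.
\end{theorem}

\begin{proof}
Let $f\in L^q(X,\m)$ be locally $1$--shift excessive, and put $f_-:=(-f)_+$. We use \eqref{cacc} for $-f$, with $\lambda=1$, $c=0$ and $\phi=\phi_R$. Dropping the second term, inserting \eqref{cut} and letting $k\to\infty$, we get
$$
\int_X\phi_R^2\,f_-^q\,\Id\m\leq\frac{2}{\kappa R^2}\int_Xf_-^q\,\Id\m.
$$
As $R\to\infty$, the right-hand side tends to $0$ and $\phi_R\uparrow1$ on $X_o$. Hence $f_-=0$ a.e.\ on each $X_o$, and so on $X$.
\end{proof}

\appendix

\section{The Riemannian case}

Let $X$ be a connected Riemannian manifold with volume measure $\m$, and let $\En(u,v)=\int(\nabla u,\nabla v)\,\Id\m$ on $\F(X)=W_0^{1,2}(X)$. Then $\dm$ is the Riemannian distance. To deduce \eqref{pp} on complete manifolds from Theorem \ref{bmsthm}, it remains to apply the next statement to $-f$, with $\lambda=1$. It is part of \cite[Proposition 4.3]{gpsv}, where it is derived from the monotone smooth approximation theorem. We obtain it from the classical Riesz decomposition instead.

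We use Weyl's lemma and the basic properties of the heat kernel $p(t,x,y)$ of $P_t:=P_t^X$, see \cite{grigoryan}. It is smooth, symmetric and nonnegative, has mass at most $1$, satisfies the semigroup identity, and dominates the Dirichlet heat kernels of open subsets.

\begin{proposition}
Let $\lambda>0$, and let $f\in L^1_\loc(X,\m)$ satisfy $(\Delta-\lambda)f\geq0$ as a distribution. Then $f$ is locally $\lambda$--shift defective.
\end{proposition}

\begin{proof}
The nonnegative distribution $(\Delta-\lambda)f$ is a Radon measure. Given $U\Subset X$, choose $U\Subset W\Subset X$, let $\nu$ be the restriction of this measure to $W$, and put
$$
h(x):=\int_0^\infty\!\!\int_We^{-\lambda s}p(s,x,y)\,\Id\nu(y)\,\Id s\geq0.
$$
By Tonelli's theorem $\|h\|_1\leq\nu(W)/\lambda<\infty$, and the semigroup identity gives $e^{-\lambda t}P_th\leq h$.

Let $\varphi\in C_c^\infty(X)$. The function $\int_0^\infty e^{-\lambda s}P_s(\lambda-\Delta)\varphi\,\Id s$ is continuous by dominated convergence, and represents $(H^X+\lambda)^{-1}(\lambda-\Delta)\varphi=\varphi$. So it equals $\varphi$ everywhere, and Fubini's theorem yields
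$$
\int h\,(\lambda-\Delta)\varphi\,\Id\m=\int\varphi\,\Id\nu.
$$
Hence $g:=f+h$ solves $(\Delta-\lambda)g=0$ in $W$. By Weyl's lemma, $g$ is smooth in $W$, so $g|_U\in C_b(U)$ is weakly $\lambda$--harmonic. Finally, $f-g=-h$, and on $U$ we have $e^{-\lambda t}P^U_t(h|_U)\leq e^{-\lambda t}P_th\leq h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blv} A. Bisterzo, S. Lincastri, G. Veronelli, \emph{$L^p$-Liouville properties and realizations of Schr\"odinger operators on incomplete Riemannian manifolds}, arXiv:2610.29514 (2026).

\bibitem{bms} M. Braverman, O. Milatovic, M. Shubin, \emph{Essential self-adjointness of Schr\"odinger-type operators on manifolds}, Russian Math. Surveys 57 (2002), 641--692.

\bibitem{ck} Z.-Q. Chen, K. Kuwae, \emph{On subharmonicity for symmetric Markov processes}, J. Math. Soc. Japan 64 (2012), 1181--1209.

\bibitem{fot} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

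\bibitem{grigoryan} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP, 2009.

\bibitem{gu} B. G\"uneysu, \emph{Sequences of Laplacian cut-off functions}, J. Geom. Anal. 26 (2016), 171--184.

\bibitem{gpsv} B. G\"uneysu, S. Pigola, P. Stollmann, G. Veronelli, \emph{A new notion of subharmonicity on locally smoothing spaces, and a conjecture by Braverman, Milatovic, Shubin}, Math. Ann. (2024), doi:10.1007/s00208-024-02855-3. Numbering as in arXiv:2302.09423.

\bibitem{kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{ouhabaz} E. M. Ouhabaz, \emph{Invariance of closed convex sets and domination criteria for semigroups}, Potential Anal. 5 (1996), 611--625.

\bibitem{pvv} S. Pigola, D. Valtorta, G. Veronelli, \emph{Approximation, regularity and positivity preservation on Riemannian manifolds}, Nonlinear Anal. (2024), arXiv:2301.05159.

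\bibitem{pv} S. Pigola, G. Veronelli, \emph{$L^p$ positivity preserving and a conjecture by M. Braverman, O. Milatovic and M. Shubin}, arXiv:2105.14847 (2021).

\bibitem{stollmann} P. Stollmann, \emph{A dual characterization of length spaces with application to Dirichlet metric spaces}, Studia Math. 198 (2010), 221--233.

\bibitem{sturm} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. 456 (1994), 173--196.

\bibitem{yau} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

\end{thebibliography}

\end{document}
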